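\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openproblem}[theorem]{Open Problem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Flags}{Fl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\asc}{asc}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\hc}[1]{H^c_{#1}}
\newcommand{\SC}[1]{X^{\circ}_{#1}}

\begin{document}

\title[Centralizers and singularities of Hessenberg varieties]{On centralizers and singularities of \\ regular nilpotent Hessenberg varieties}
\author{Claude}
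\date{Autonomous unpublished manuscript}


\begin{abstract}
Abe and Insko determined the singular permutation flags of regular nilpotent Hessenberg varieties, and they decided which of these varieties are normal.
In this paper, we give a short proof of both theorems that needs only linear algebra and textbook algebraic geometry.
The proof identifies the linear relations among the rows of the Jacobian matrix with certain polynomials in the nilpotent matrix, and so it describes the entire singular locus.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Hessenberg varieties entered geometry through the work of De~Mari, Procesi, and Shayman \cite{DMPS92}.
Let $n\ge2$ and $[n]\coloneqq\{1,\ldots,n\}$.
A \textbf{Hessenberg function} is a weakly increasing map $h\colon[n]\to[n]$ with $h(j)\ge j$ for all $j$.
Together with an $n\times n$ matrix $X$, it determines the set of complete flags
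\[
 \Hess(X,h)\coloneqq\{V_\bullet\in\Flags(\C^n)\mid XV_j\subseteq V_{h(j)}\text{ for all }j\in[n]\},
\]
which we regard as a reduced closed subvariety of the flag variety.
Our subject is the \textbf{regular nilpotent} case, where $X$ is the Jordan block $N$ given on the standard basis by $Ne_1=0$ and $Ne_j=e_{j-1}$ for $j>1$.
As in \cite{AI22}, we assume throughout that
\begin{equation}\label{eq: assumption}
 h(j)\ge j+1\qquad(1\le j<n).
\end{equation}

The singularities of $\Hess(N,h)$ were first understood for the Peterson variety, where equality holds in \eqref{eq: assumption}.
Kostant showed that it is not normal for $n\ge4$ \cite{Kos96}, and Insko and Yong found its singular locus \cite{IY12}.
At the other extreme, Escobar, Precup, and Shareshian treated Hessenberg varieties of codimension one \cite{EPS22}.
In 2022, Abe and Insko characterized the singular permutation flags and the normality of $\Hess(N,h)$ for every $h$ \cite{AI22}.
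The later papers of Horiguchi and Shirato \cite{HS23} and of Insko, Precup, and Woo \cite{IPW24} study singularities for particular Hessenberg functions, and we know of no second proof of the general theorems.

Abe and Insko expand the local equations of \cite{ADGH18} in coordinates and compute the rank of the Jacobian matrix block by block.
For normality, they then go through a list of the cells of codimension one, which rests on \cite{CHL21} and on the palindromicity of the Betti numbers \cite{Pre18}.
In this paper, one trace identity replaces the coordinate computation, and one dimension estimate replaces the list of cells.
The estimate also shows that the natural equations generate the ideal of the variety, so no earlier theorem on Hessenberg varieties is used in our proofs.

\subsection{Statement of the main results}\label{subsec: statement}

The \textbf{permutation flag} of $w\in\Sn$ is the flag $w_\bullet$ whose $j$-th space is $\langle e_{w(1)},\ldots,e_{w(j)}\rangle$.
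Following \cite{AI22}, we attach to $w$ the \textbf{Hessenberg complement}\footnote{The defining display in the preprint \cite{AI22} has the misprint $i<h(j)$. The pictures and proofs there use the set written here.}
\[
 \hc{w}\coloneqq\{(w(i),w(j))\mid i,j\in[n],\ i>h(j)\}.
\]
For $1\le k\le n-1$, the \textbf{lower diagonal full-string of height $k$} is the set $\{(a+k,a)\mid 1\le a\le n-k\}$.

\begin{theorem}[Abe--Insko]\label{thm: permutation}
The variety $\Hess(N,h)$ is singular at a permutation flag $w_\bullet\in\Hess(N,h)$ exactly when some lower diagonal full-string lies in $\hc{w}$.
\end{theorem}

\begin{example}\label{ex: intro}
Let $h=(2,3,4,4)$. The marked boxes below form $\hc{2143}$ on the left and $\hc{1432}$ on the right.
\[
\begin{array}{|c|c|c|c|}\hline
 \phantom{\circ}&\phantom{\circ}&\phantom{\circ}&\phantom{\circ}\\ \hline
 &&&\\ \hline
 \bullet&\circ&&\\ \hline
 &\bullet&&\\ \hline
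\end{array}
\qquad\qquad
\begin{array}{|c|c|c|c|}\hline
 \phantom{\circ}&\phantom{\circ}&\phantom{\circ}&\phantom{\circ}\\ \hline
 \circ&&&\circ\\ \hline
 \circ&&&\\ \hline
 &&&\\ \hline
\end{array}
\]
The black dots are the full-string of height $2$, so the first flag is singular. The second flag is nonsingular.
\end{example}

We call $i$ a \textbf{Peterson index} of $h$ if
\[
 1<i<n-1,\qquad h(i-1)=i,\qquad h(i)=i+1.
\]

\begin{theorem}[Abe--Insko]\label{thm: normal}
The variety $\Hess(N,h)$ is normal exactly when $h$ has no Peterson index, that is, when each $i$ with $1<i<n-1$ satisfies $h(i-1)>i$ or $h(i)>i+1$.
\end{theorem}

Both theorems come from one criterion.
Let $\C[N]$ be the algebra of polynomials in $N$. For a flag $V_\bullet$, with $V_0=0$, consider the vector space
\begin{equation}\label{eq: K}
 K(V_\bullet)\coloneqq\{Y\in\C[N]\mid YV_{h(j)}\subseteq V_{j-1}\text{ for all }j\in[n]\}.
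\end{equation}
Theorem~\ref{thm: criterion} says that an arbitrary point $V_\bullet$ of $\Hess(N,h)$ is singular if and only if $K(V_\bullet)\ne0$.
This explains the full-strings: the one of height $k$ is the support of the transpose of $N^k$.

\section{Background on flags and complete intersections}\label{sec: background}

We write $E_j\coloneqq\langle e_1,\ldots,e_j\rangle$, so that $\ker N^k=E_k$ and $\im N^k=E_{n-k}$.
Since $e_n$ is a cyclic vector for $N$, the centralizer of $N$ is $\C[N]$, which has the basis $I,N,\ldots,N^{n-1}$.
We use the convention $\dim\emptyset=-\infty$, and we put
\[
 D\coloneqq\sum_{j=1}^n(h(j)-j).
\]

Let $B\subset\GL_n(\C)$ be the group of upper triangular matrices; it has dimension $n+\binom n2$.
The map $\pi\colon\GL_n(\C)\to\Flags(\C^n)$ given by $\pi(g)=gE_\bullet$ is a Zariski locally trivial bundle with fiber $B$.
The set $\pi^{-1}(\Hess(N,h))$ is the common zero set of the $\binom n2-D$ functions
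\begin{equation}\label{eq: f}
 f_{i,j}(g)\coloneqq(g^{-1}Ng)_{i,j}\qquad(i>h(j)).
\end{equation}
We will apply the following standard result to them; see \cite[Proposition~18.13 and Theorem~18.15]{Eis95} and \cite[Chapter~II, Proposition~8.23]{Har77}.

\begin{theorem}[Jacobian and Serre criteria]\label{thm: standard}
Let $Z\neq\emptyset$ be the common zero set of regular functions $f_1,\ldots,f_c$ on a nonsingular irreducible complex affine variety of dimension $m$.
Let $S\subseteq Z$ be the closed set where $df_1,\ldots,df_c$ are linearly dependent, and suppose that $\dim S<m-c$.
Then $Z$ has pure dimension $m-c$, its ideal is generated by $f_1,\ldots,f_c$, and its singular locus is $S$.
Moreover, $Z$ is normal if and only if $\dim S\le m-c-2$.
\end{theorem}

Indeed, every component of $Z$ has dimension at least $m-c$, so it meets $Z\setminus S$, where the scheme defined by the $f_i$ is nonsingular of dimension $m-c$.
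This scheme is thus a generically reduced complete intersection.
Being Cohen--Macaulay, it is reduced, and it is normal exactly when it is nonsingular in codimension one.

We identify $w\in\Sn$ with the matrix sending $e_j$ to $e_{w(j)}$. Then $w_\bullet=\pi(w)$, and $(w^{-1}Aw)_{i,j}=A_{w(i),w(j)}$ for every matrix $A$.
The flag variety is the disjoint union of the \textbf{Schubert cells} $\SC{w}\coloneqq B\cdot w_\bullet$, and $\dim\SC{w}$ is the number $\ell(w)$ of inversions of $w$.
An \textbf{$h$-ascent} of $w$ is a pair $(j,i)$ with $j<i\le h(j)$ and $w(j)<w(i)$. Let $\asc(w)$ be the number of $h$-ascents.

The next lemma is a weak form of Tymoczko's dimension formula \cite{Tym06}.
We prove it by an orbit count in the manner of De~Concini, Lusztig, and Procesi \cite{DLP88}.

\begin{lemma}\label{lem: cell}
For every $w\in\Sn$, we have $\dim(\Hess(N,h)\cap\SC{w})\le D-\asc(w)$.
\end{lemma}

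\begin{proof}
Let $P\coloneqq\{b\in B\mid b\cdot w_\bullet\in\Hess(N,h)\}$, which we may assume to be nonempty.
It maps onto $\Hess(N,h)\cap\SC{w}$, and the fibers are cosets of the stabilizer of $w_\bullet$ in $B$. Hence
\[
 \dim P=\dim(\Hess(N,h)\cap\SC{w})+n+\tbinom n2-\ell(w).
\]
By \eqref{eq: f} with $g=bw$, the map $b\mapsto b^{-1}Nb$ sends $P$ into the space $L$ of strictly upper triangular matrices whose entries in $\hc{w}$ vanish.
If $b$ and $b'$ have the same image, then $b'b^{-1}\in\C[N]$. Hence $\dim P\le n+\dim L$.

Now $\dim L$ counts the pairs $(i,j)$ with $i\le h(j)$ and $w(i)<w(j)$.
Among these, $\binom n2-\ell(w)$ have $i<j$, and $D-\asc(w)$ have $i>j$.
Comparing the formula and the bound for $\dim P$ gives the claim.
\end{proof}

\section{Differentials of the defining equations of $\Hess(N,h)$}\label{sec: differentials}

\subsection{Relations among the differentials}

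Instead of computing the rank of the Jacobian matrix by elimination, we determine the linear relations among its rows.
This dual form of the smoothness test is not new.
Goresky, Kottwitz, and MacPherson use it to prove that certain generalized Hessenberg varieties are smooth \cite[Section~2]{GKM06}, extending the regular semisimple case in \cite{DMPS92}.
The matrices $C$ in the proof below form the orthogonal complement of the Hessenberg space, which also appears in \cite{BC20}.

If $V_\bullet=\pi(g)$, then every matrix $Y$ satisfies
\begin{equation}\label{eq: support}
 YV_{h(j)}\subseteq V_{j-1}\text{ for all }j
 \iff
 (g^{-1}Yg)_{j,i}=0\text{ whenever }i\le h(j).
\end{equation}
In fact, the left side says that $(g^{-1}Yg)_{k,i}=0$ whenever $k\ge j$ and $i\le h(j)$, and these two inequalities imply $i\le h(k)$.

\begin{lemma}\label{lem: relations}
Let $V_\bullet=\pi(g)\in\Hess(N,h)$.
The space of linear relations among the differentials at $g$ of the functions \eqref{eq: f} is isomorphic to $K(V_\bullet)$.
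\end{lemma}

\begin{proof}
A linear combination $\sum_{i>h(j)}C_{j,i}f_{i,j}$ is the function $x\mapsto\tr(Cx^{-1}Nx)$, where $C$ is the matrix of coefficients, completed by $C_{j,i}=0$ for $i\le h(j)$.
Put $Y\coloneqq gCg^{-1}$.
By \eqref{eq: support}, this identifies the possible $C$ with the matrices $Y$ such that $YV_{h(j)}\subseteq V_{j-1}$ for all $j$.
For any matrix $A$, the derivative of our function along $x=(I+tA)g$ at $t=0$ is
\[
 \tr\bigl(Y(NA-AN)\bigr)=\tr\bigl((YN-NY)A\bigr).
\]
This vanishes for all $A$ if and only if $YN=NY$, that is, $Y\in\C[N]$.
\end{proof}

\subsection{The locus where a relation exists}

Set
\[
 \Sigma\coloneqq\{V_\bullet\in\Hess(N,h)\mid K(V_\bullet)\ne0\}.
\]
By Lemma~\ref{lem: relations}, this is a closed subset of $\Hess(N,h)$.

\begin{proposition}\label{prop: bound}
We have $\dim\Sigma\le D-1$. If $h$ has no Peterson index, then $\dim\Sigma\le D-2$.
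\end{proposition}

\begin{proof}
Suppose that $\Sigma$ meets $\SC{w}$.
By Lemma~\ref{lem: cell}, it is enough to show that $\asc(w)\ge1$, and that $\asc(w)=1$ forces $h$ to have a Peterson index.

Take $V_\bullet\in\Sigma\cap\SC{w}$ and $0\ne Y\in K(V_\bullet)$.
Then $Y$ is a unit of $\C[N]$ times $N^k$ for some $0\le k<n$, so $\ker Y=E_k\subseteq E_{n-1}$ and $\im Y=E_{n-k}\supseteq E_1$.
By \eqref{eq: assumption}, the cases $j=1$ and $j=n-1$ of \eqref{eq: K} give $V_2\subseteq\ker Y$ and $\im Y\subseteq V_{n-2}$. Hence
\[
 V_2\subseteq E_{n-1}\qquad\text{and}\qquad E_1\subseteq V_{n-2}.
\]
These inclusions are preserved by $B$, so they also hold for $w_\bullet$.
This means that $q\coloneqq w^{-1}(n)\ge3$ and $p\coloneqq w^{-1}(1)\le n-2$.
By \eqref{eq: assumption}, both $(p,p+1)$ and $(q-1,q)$ are $h$-ascents, so $\asc(w)\ge1$.

If $\asc(w)=1$, then these two pairs coincide. Thus $w(p)=1$, $w(p+1)=n$, and $1<p<n-1$.
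We have $w(p-1)<w(p+1)$ and $w(p)<w(p+2)$, but neither $(p-1,p+1)$ nor $(p,p+2)$ is an $h$-ascent.
Therefore $h(p-1)\le p$ and $h(p)\le p+1$, and $p$ is a Peterson index by \eqref{eq: assumption}.
\end{proof}

\section{Computing singular points}\label{sec: singular}

\subsection{A criterion at every flag}

\begin{theorem}\label{thm: criterion}
The variety $\Hess(N,h)$ has pure dimension $D$, and its tangent space at a point $V_\bullet$ has dimension $D+\dim K(V_\bullet)$.
In particular, its singular locus is $\Sigma$.
It is normal if and only if $\dim\Sigma\le D-2$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm: standard} to the functions \eqref{eq: f} on $\GL_n(\C)$.
Here $Z=\pi^{-1}(\Hess(N,h))$ contains the identity, $m-c=D+\dim B$, and $S=\pi^{-1}(\Sigma)$ by Lemma~\ref{lem: relations}.
The hypothesis $\dim S<m-c$ holds by Proposition~\ref{prop: bound}.
So the functions \eqref{eq: f} generate the ideal of $Z$, and Lemma~\ref{lem: relations} gives $\dim T_gZ=m-c+\dim K(\pi(g))$.
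Locally, $Z$ is the product of $\Hess(N,h)$ with the nonsingular variety $B$.
Thus all the conclusions pass to $\Hess(N,h)$ once $\dim B$ is subtracted from the dimensions.
\end{proof}

The dimension of $\Hess(N,h)$ is known from \cite{Tym06} and the reducedness of its equations from \cite{ADGH18}, where the Cohen--Macaulay property is used in the same way.

\subsection{The criterion at permutation flags}

\begin{proof}[Proof of Theorem~\ref{thm: permutation}]
By \eqref{eq: support} with $g=w$, a matrix $Y=\sum_{k=0}^{n-1}c_kN^k$ lies in $K(w_\bullet)$ if and only if its transpose is supported on $\hc{w}$.
This transpose is lower triangular. It has $c_0$ along the main diagonal, which is disjoint from $\hc{w}$, and it has $c_k$ at every position of the full-string of height $k$.
Hence $K(w_\bullet)$ has a basis consisting of those $N^k$ for which $\hc{w}$ contains the full-string of height $k$.
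Now apply Theorem~\ref{thm: criterion}.
\end{proof}

The proof gives slightly more: the dimension of the tangent space at $w_\bullet$ is $D$ plus the number of lower diagonal full-strings in $\hc{w}$.

\begin{example}
For $h=(2,3,4,4)$ and $w=2143$ as in Example~\ref{ex: intro}, the space $K(w_\bullet)$ is spanned by $N^2$.
The threefold $\Hess(N,h)$ therefore has a tangent space of dimension $4$ at $w_\bullet$.
\end{example}

\section{Normality of $\Hess(N,h)$}\label{sec: normality}

It remains to produce a divisor of singular points from a Peterson index.
The divisor below contains the singular cell found in \cite[Section~5]{AI22}.

\begin{proof}[Proof of Theorem~\ref{thm: normal}]
If $h$ has no Peterson index, then $\Hess(N,h)$ is normal by Proposition~\ref{prop: bound} and Theorem~\ref{thm: criterion}.

Conversely, let $i$ be a Peterson index, and set
\[
 W\coloneqq\{V_\bullet\in\Hess(N,h)\mid V_i=E_i\}.
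\]
By Theorem~\ref{thm: criterion}, it suffices to show that $\dim W=D-1$ and $W\subseteq\Sigma$.

A flag with $V_i=E_i$ amounts to a flag in $E_i$ and a flag in $\C^n/E_i$, and $N$ acts on these two spaces by single Jordan blocks $N'$ and $N''$.
The condition $NV_j\subseteq V_{h(j)}$ involves only the first flag if $j<i$, since then $h(j)\le i$.
It is automatic if $j=i$, and it involves only the second flag if $j>i$.
Hence $W\cong\Hess(N',h')\times\Hess(N'',h'')$, where $h'$ and $h''$ have the lists of values
\[
 h'=(h(1),\ldots,h(i-1),i),\qquad h''=(h(i+1)-i,\ldots,h(n)-i).
\]
Both functions satisfy \eqref{eq: assumption}, so Theorem~\ref{thm: criterion} gives
\[
 \dim W=\sum_{j\ne i}(h(j)-j)=D-1.
\]

Now let $V_\bullet\in W$, and consider $Y=\alpha N^{n-2}+\beta N^{n-1}$ with $\alpha,\beta\in\C$.
Since $2\le i\le n-2$, we have $YV_i=0$ and $\im Y\subseteq V_i$.
The first property gives $YV_{h(j)}\subseteq V_{j-1}$ for $j<i$, and the second gives it for $j>i$.
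For $j=i$, the condition says that the map $V_{i+1}/V_i\to V_i/V_{i-1}$ induced by $Y$ is zero.
Both quotients are one-dimensional, so this is a single homogeneous linear equation in $(\alpha,\beta)$, and it has a nonzero solution.
Thus $K(V_\bullet)\ne0$, as required.
\end{proof}

\section{Further directions and an open problem}

Abe and Insko ask for versions of their theorems for regular matrices that are not nilpotent, and for other Lie types \cite[Section~6]{AI22}.
For Theorem~\ref{thm: permutation} in type A, the argument above gives an answer.

\begin{remark}
Let $X$ be a matrix in Jordan form whose blocks have pairwise distinct eigenvalues, and define $K(V_\bullet)$ and $\Sigma$ with $X$ in place of $N$.
The centralizer $\C[X]$ has a basis of $n$ upper triangular matrices with disjoint supports, namely the nonzero powers (including the zeroth) of the nilpotent part of each block.
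The proofs of Lemmas~\ref{lem: cell} and~\ref{lem: relations} apply to $X$, provided that in the first we translate $L$ by the diagonal part of $X$.

If $w_0$ is the longest permutation, $g\in Bw_0$, and $Y\in K(\pi(g))$, then $g^{-1}Yg$ is lower triangular, and it is strictly upper triangular by \eqref{eq: support}.
So $\Sigma$ misses $\SC{w_0}$.
Every other permutation has an $h$-ascent, hence $\dim\Sigma\le D-1$, and Theorem~\ref{thm: criterion} holds for $\Hess(X,h)$.
As in the proof of Theorem~\ref{thm: permutation}, a permutation flag $w_\bullet\in\Hess(X,h)$ is therefore singular if and only if
\[
 \{(a+k,a)\mid s\le a\le t-k\}\subseteq\hc{w}
\]
for some Jordan block, occupying rows $s,\ldots,t$, and some $1\le k\le t-s$.
For $h=(2,3,\ldots,n,n)$, the singular permutation flags were classified in terms of pattern avoidance in \cite[Theorem~2]{IPW24}.
\end{remark}

Our proof of Proposition~\ref{prop: bound} uses the kernels and images of the powers of $N$, so it is specific to type A.
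This suggests the following form of the question about other Lie types.

\begin{openproblem}
Use the centralizer of a regular nilpotent element of a simple Lie algebra to decide which of its Hessenberg varieties are singular in codimension one.
\end{openproblem}

\end{document}
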